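# Every embedding between Higman–Thompson groups is quasi-isometric

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $p,q\ge 2$, every injective homomorphism from one of the groups $F(p)$, $T(p)$, $V(p)$ into one of the groups $F(q)$, $T(q)$, $V(q)$ is a quasi-isometric embedding. The proof shows that, for a finitely generated group acting on Cantor sets by prefix replacements, passing to a topological factor increases the number of carets, and the ambient word length, by at most a constant factor. The same methods apply to direct products, and show that each $F(p)$ is a Lipschitz retract of each $F(q)$.

---

Thompson's groups $F\subset T\subset V$ are the case $p=2$ of three families $F(p)\subset T(p)\subset V(p)$, defined by Higman [15] and Brown [6] using $p$-ary trees in place of binary ones. These groups contain many copies of one another. In particular, Brin and Guzmán [5] found every $F(p)$ inside every $F(q)$.

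Building on the estimate of Burillo [7], Burillo, Cleary and Stein [9] proved that the word length in $F(p)$ is comparable to the number of carets, and deduced that the Brin–Guzmán embeddings are quasi-isometric. The caret estimate was extended to $T$ in [10] and to $T(p)$ by Sheng [19], who also gave a quasi-isometric embedding of $T(p)$ in $T$. It fails for $V$ (Birget [2]). Undistorted copies of $F^m\times\mathbb Z^n$ in $F$ appear in [7], [11] and [14].

All these results concern particular embeddings, and $F$ does have distorted finitely generated subgroups [14]. Guba and Sapir, and also Brin, asked whether a copy of $F$ in $F$ can be distorted [18, Problem 6.10(a)]. Golan [12] recently proved that it cannot. Her proof uses the order of the interval, through a semiconjugacy on an orbital, together with the theorem of Golan and Sapir that finitely generated closed subgroups of $F$ are undistorted [13].

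In this paper we prove that **every injective homomorphism from $F(p)$, $T(p)$ or $V(p)$ into $F(q)$, $T(q)$ or $V(q)$ is a quasi-isometric embedding, for all $p,q\ge2$** (Theorem 11). Golan's theorem is the case $F(2)\to F(2)$, and it is not used in the proof. The target may be any finitely generated subgroup of $V$, and the source may be any group commensurable with a finite direct product of these groups and copies of $\mathbb Z$. Some restriction on the target is needed, since $F$ is exponentially distorted in certain Thompson–Stein groups [20], and $F$, $T$, $V$ are at least exponentially distorted in $2V$ [8].

Section 1 collects the facts about the three families that we use. Section 2 compares the numbers of carets of two actions of a group when one is a factor of the other, and section 3 makes the same comparison for the word metric of $V(p)$. In section 4 we show that an arbitrary embedding gives rise to such a factor, and obtain the main theorem. The last section treats direct products and retractions.

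## 1. The groups $F(p)$, $T(p)$ and $V(p)$

Let $\mathfrak C_p=\{0,\dots,p-1\}^{\mathbb N}$, ordered lexicographically. For a finite word $u$, the *cone* $[u]$ is the set of sequences beginning with $u$, and its *depth* is the length of $u$. The cones are the vertices of the infinite rooted $p$-tree. A map $f$ is *rigid* on $[u]$ if there is a word $u'$ such that $f(uz)=u'z$ for all $z$. We will often use the following fact.

**(1.1)** Two rigid maps on a cone which agree on a nonempty open subset are equal.

The group $V(p)$ consists of the homeomorphisms of $\mathfrak C_p$ which are rigid on all sufficiently deep cones. Its subgroups $F(p)$ and $T(p)$ consist of the elements preserving the order and the cyclic order, respectively. Maps are composed from right to left, and the *support* of a group is the open set of points that it moves.

All these groups are finitely generated. The commutator subgroups $F(p)'$ and $V(p)'$ are simple and contain elements of infinite order ([6, §4], [15]). We write $|g|_G$ for word length in $G$, omitting the subscript when the group is clear. The letter $C$ denotes a constant which may change from line to line, and which may depend on the groups and homomorphisms but not on the elements considered. A homomorphism $\rho$ between finitely generated groups always satisfies $|\rho(g)|\le C|g|$.

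A *caret* of $f\in V(p)$ is a cone on which $f$ is not rigid. These cones are the carets of the source tree in the reduced tree diagram of $f$, and we denote their number by $N(f)$. Only finitely many elements have a given number of carets, and only the identity has none. Moreover $N(f^{-1})=N(f)$ and $N(fg)\le N(f)+N(g)$, so
$$N(f)\le C|f|_{V(p)}. \tag{1.2}$$
For the two smaller families the converse is known ([9], [10], [19]).

**Proposition 1.** *If $G$ is $F(p)$ or $T(p)$, then $|g|_G\le CN(g)$ for all $g\in G$. Hence $G$ is undistorted in $V(p)$.*

*Proof.* For $F(p)$ this is the metric estimate of [9] (Theorems 1 and 6 of the arXiv version). We recall how the other case follows.

Let $g\in T(p)\setminus F(p)$ have $n$ carets. Number the leaves of its target tree $\tau$ from $0$, and suppose that the first leaf of the source tree goes to leaf $k\ge1$. Choose $j\in\{1,\dots,p-1\}$ congruent to $k$ modulo $p-1$. There is a tree $\tau'$ with $n$ carets whose leaf $k$ is the first leaf inside $[j]$. Let $f\in F(p)$ have diagram $(\tau,\tau')$, and let $\omega\in T(p)$ add $1$ to the first letter modulo $p$. Then $\omega^{-j}fg$ fixes the least point of $\mathfrak C_p$, so it lies in $F(p)$, and it has at most $2n+1$ carets. The estimate for $F(p)$ gives $|g|\le Cn$. The last assertion follows from (1.2). $\square$

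Replacing each letter $j<q-1$ by $1^j0$, and the letter $q-1$ by $1^{q-1}$, defines an increasing homeomorphism $\varepsilon_q:\mathfrak C_q\to\mathfrak C_2$. It conjugates $V(q)$ into $V(2)$ and $F(q)$ into $F(2)$.

We need the following consequence of Brin's revealing pairs ([4, §10]; see also [3, §2.3]). It is proved there for $V(2)$, and passes to $V(q)$ by means of $\varepsilon_q$.

**(1.3)** Every element of $V(q)$ has a positive power $u$ for which there is a $u$-invariant clopen set $R(u)$ with these properties: $u$ is the identity outside $R(u)$; the set $P(u)$ of fixed points of $u$ in $R(u)$ is finite; and the forward orbit of every point of $R(u)$ converges to a point of $P(u)$.

Thus $P(u)$ is the set of isolated fixed points of $u$, and it is permuted by every element commuting with $u$.

Suppose that $g$ fixes a point $y$, and that $g(wz)=w'z$ on a cone $[w]$ containing $y$. Put $\lambda_y(g)=\operatorname{depth}[w']-\operatorname{depth}[w]$. This defines a homomorphism from the stabilizer of $y$ to $\mathbb Z$, with $|\lambda_y(g)|\le N(g)$. Its kernel consists of the elements which are the identity near $y$. The next lemma follows the method of Bleak and Salazar-Díaz [3].

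**Lemma 2.**

1. *Let $u$ be as in (1.3). If $b\in V(q)$ commutes with $u$ and is the identity near $P(u)$, then $b$ is the identity on $R(u)$.*
2. *Let $B\subset V(q)$ be a group with no proper subgroup of finite index. If $v\in V(q)$ centralizes $B$, then some positive power of $v$ is the identity on the support of $B$.*

*Proof.* If $z\in R(u)$, then $b$ fixes $u^kz$ for large $k$, and therefore fixes $z$. This proves (1).

For (2), let $u$ be a power of $v$ as in (1.3). The group $B$ permutes the finite set $P(u)$, so it fixes each $y\in P(u)$. It has no infinite cyclic quotient, so $\lambda_y(B)=0$. By (1), the support of $B$ is disjoint from $R(u)$. $\square$

## 2. The number of carets under a factor map

In this section and the next, $G$ is a group with a finite symmetric generating set $S$, and
$$\alpha:G\to V(p),\qquad \beta:G\to V(q)$$
are homomorphisms. We assume that $\beta$ *covers* $\alpha$, by which we mean that there are a closed $\beta(G)$-invariant set $Y\subset\mathfrak C_q$ and a continuous surjection $\pi:Y\to\mathfrak C_p$ such that
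$$\pi(\beta(g)y)=\alpha(g)\pi(y)\qquad(g\in G,\ y\in Y).$$
The letters $I,J,L$ will denote cones of $\mathfrak C_p$, and in this section $W$ will denote a cone of $\mathfrak C_q$ *which meets $Y$*. We write $g$ for either $\alpha(g)$ or $\beta(g)$ when the set on which it acts makes the meaning clear.

The *shadow* of $W$ is the compact set $\Sigma(W)=\pi(W\cap Y)$. For the natural embedding $F(4)\subset F(2)$ studied in [9], every shadow is a union of one or two cones. In general shadows may overlap and need not be open. For example, the dilation $t\mapsto 3t$, which is used in [12], produces shadows with an endpoint at $1/3$.

We may assume that every shadow is uncountable. Indeed, remove from $Y$ all points having a neighborhood in $Y$ with countable image. The remaining set is closed and invariant, and only countably many points of $\mathfrak C_p$ are images of removed points. So the new image is closed and has countable complement, which forces it to be $\mathfrak C_p$. A cone meeting the new set had an uncountable shadow, and has lost only countably many points of it.

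There is now a smallest cone $\widehat W$ containing $\Sigma(W)$, which we call the *hull* of $W$. Hulls have three elementary properties.

* **(a)** For each $d$, only finitely many $W$ have a hull of depth at most $d$. This follows from the uniform continuity of $\pi$.
* **(b)** If $g$ is rigid on $W$, then $\Sigma(gW)=g\Sigma(W)$. If $g$ is also rigid on $\widehat W$, then $\widehat{gW}=g\widehat W$.
* **(c)** There is $D\ge1$ such that every $s\in S$ is rigid on every $W$ whose hull has depth at least $D$. This holds because the elements $\beta(s)$ have finitely many carets.

Call a cone $I$ *active* if some element of $G$ is not rigid on it. Let $\mathcal B$ be the finite set of all carets of the elements $\alpha(s)$, $s\in S$. If $I$ is active, take a word in $S$ which is not rigid on $I$, apply its letters one at a time, and stop just before the first letter which is not rigid on the current image of $I$. We obtain a word $k_I=s_r\cdots s_1$, possibly empty, such that
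$$s_i\text{ is rigid on }s_{i-1}\cdots s_1I\quad(1\le i\le r),\qquad I^*:=k_II\in\mathcal B .$$
Fix one such word for each active $I$. This reduction to finitely many cones is the same phenomenon as the finiteness of the Stallings $2$-core of a finitely generated subgroup of $F$ (see [13]).

Say that $W$ is *deep in* $I$ if $\widehat W$ is contained in $I$ and lies at least $D$ levels below it. Let $\mathcal W(I)$ be the set of maximal cones which are deep in $I$. These cones are pairwise disjoint, and by continuity they cover the compact set $\pi^{-1}(I)$. Hence $\mathcal W(I)$ is finite, and the shadows of its members cover $I$.

Let $I$ be active. Applying (b) and (c) to one letter at a time, we see that $k_I$ maps every cone deep in $I$ rigidly onto a cone deep in $I^*$. The same argument applies to $k_I^{-1}$ and the cones deep in $I^*$. Therefore:

**(2.1)** $k_I$ is rigid on each member of $\mathcal W(I)$, and maps $\mathcal W(I)$ bijectively onto $\mathcal W(I^*)$.

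Since $\mathcal B$ is finite, (b) and (2.1) give a constant $D'$ with the following property.

**(2.2)** If $I$ is active and $W\in\mathcal W(I)$, then $\widehat W$ lies at most $D'$ levels below $I$.

**Lemma 3.** *There is a finite set $\mathcal F$ of cones of $\mathfrak C_q$ such that, whenever $\widehat W$ is active, some $l\in G$ is rigid on both $W$ and $\widehat W$ and satisfies $lW\in\mathcal F$.*

*Proof.* Let $\mathcal F$ consist of the cones whose hull has depth less than $D$ or belongs to $\mathcal B$. It is finite by (a). Apply the letters of $k_{\widehat W}$ to $W$ one at a time, stopping as soon as the hull has depth less than $D$ or the word is exhausted. By (b) and (c), each letter applied is rigid on the current cone and on its hull. The final cone is in $\mathcal F$. $\square$

The main step is to show that rigidity passes from $\beta$ to $\alpha$ with the loss of a bounded number of levels.

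**Proposition 4.** *There is a constant $M$ with the following property. If $g\in G$ is rigid on every member of $\mathcal W(I)$, then $g$ is rigid on every cone lying $M$ levels below $I$.*

*Proof.* We may assume that $I$ is active. Let $\mathcal E$ be the union of the sets $\mathcal W(J)$ for $J\in\mathcal B$. For each pair $(W_1,W_2)\in\mathcal E\times\mathcal F$ such that some element of $G$ maps $W_1$ rigidly onto $W_2$, choose one such element. Let $E$ be the finite set of chosen elements.

Choose $M_0\ge D'$ so large that each $e\in E$ maps every cone of $\mathfrak C_p$ of depth at least $M_0$ rigidly onto a cone at least as deep as all hulls of members of $\mathcal F$. Fix a cone $L$ lying $M_0$ levels below $I$.

*Step 1: If $W\in\mathcal W(I)$ and $\Sigma(W)$ meets $L$, then $g$ agrees on $\Sigma(W)$ with an element of $G$ which is rigid on $L$.*

Put $W'=gW$. Suppose first that $\widehat{W'}$ is not active. Then $g^{-1}$ is rigid on $\widehat{W'}$, and by (b) it maps this cone onto $\widehat W$. So $g$ is rigid on $\widehat W$. The cone $L$ meets $\widehat W$ and is at least as deep, by (2.2). Hence $L\subset\widehat W$, and $g$ itself is rigid on $L$.

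Suppose now that $\widehat{W'}$ is active, and let $l$ be given by Lemma 3 for $W'$. The element $lgk_I^{-1}$ maps $k_IW\in\mathcal E$ rigidly onto $lW'\in\mathcal F$, so some $e\in E$ does the same. There is only one rigid map between two given cones. Thus $l^{-1}ek_I$ agrees with $g$ on $W$, and by equivariance it agrees with $g$ on $\Sigma(W)$.

It remains to check that $l^{-1}ek_I$ is rigid on $L$. The element $k_I$ maps $L$ rigidly onto a cone of depth at least $M_0$, on which $e$ is rigid. The cone $ek_IL$ meets $\Sigma(lW')$ and is at least as deep as the hull $l\widehat{W'}$. It is therefore contained in $l\widehat{W'}$, where $l^{-1}$ is rigid.

*Step 2: The pieces of $g$ on $L$ belong, after transport by $k_I$, to a fixed finite list.*

For $W\in\mathcal W(I)$, let $K_W$ be the closure of the interior of $\Sigma(W)\cap L$. The finitely many closed sets $\Sigma(W)\cap L$ cover $L$, so the union of their interiors is dense in $L$. Hence the sets $K_W$ cover $L$.

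For each rigid map $\varphi$ defined on $L$, let $O_\varphi$ be the set of points of $L$ near which $g$ agrees with $\varphi$. Partition $L$ into finitely many cones on which $g$ is rigid. By (1.1), each $O_\varphi$ is a union of some of these cones, and so is clopen. Also by (1.1), different maps $\varphi$ give disjoint sets $O_\varphi$.

By Step 1, if $K_W$ is nonempty then the interior of $\Sigma(W)\cap L$ lies in some $O_\varphi$, and therefore so does $K_W$. It follows that the nonempty sets $O_\varphi$ partition $L$, and that each of them is a union of sets $K_W$.

Now $k_IK_W$ is the closure of the interior of $\Sigma(k_IW)\cap k_IL$. Here $k_IW\in\mathcal E$, and $k_IL$ lies $M_0$ levels below a member of $\mathcal B$. So the clopen sets $k_IO_\varphi$ belong to a finite family which does not depend on $g$, $I$ or $L$. Choose $M\ge M_0$ so that every clopen set in this family is a union of cones of depth $M$.

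A cone contained in $L$ and lying $M$ levels below $I$ is carried by $k_I$ to a cone of depth at least $M$. It is therefore contained in a single $O_\varphi$, and $g$ is rigid on it. Since $L$ was arbitrary, the proof is complete. $\square$

**Theorem 5.** *If $G$ is finitely generated and $\beta$ covers $\alpha$, then*
$$N(\alpha(g))\le C\,N(\beta(g))\qquad\text{for all }g\in G.$$

*Proof.* If $\beta(g)=1$ then $\alpha(g)=1$, because $\pi$ is onto. So assume that $N(\beta(g))\ge1$.

Call a caret $I$ of $\alpha(g)$ *tall* if some cone $M$ levels below it is also a caret of $\alpha(g)$. By Proposition 4, for every tall $I$ some $W\in\mathcal W(I)$ is a caret of $\beta(g)$. By (2.2), a given $W$ belongs to $\mathcal W(I)$ for at most $D'+1$ active cones $I$. Hence there are at most $(D'+1)N(\beta(g))$ tall carets.

Every caret of $\alpha(g)$ either has depth less than $M$ or lies exactly $M$ levels below a tall caret. Thus
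$$N(\alpha(g))\le p^M\bigl(1+(D'+1)N(\beta(g))\bigr).\qquad\square$$

## 3. The word metric of $V(p)$

Theorem 5 is enough for embeddings of $F(p)$ and $T(p)$. For $V(p)$ we must also account for the cost of permuting the leaves. We first show that a permutation which $V(2)$ can perform on a finite set of points can be performed in $V(p)$, at comparable cost, on the leaves of a tree.

Let $P\subset\mathfrak C_2$ be finite. To each cone $W\subset\mathfrak C_2$ we assign an ordered forest $\Phi(P,W)$ of $p$-trees, whose leaves are labelled from left to right by the points of $P\cap W$ in increasing order. The forest is empty if $P\cap W$ is empty, and is a single leaf if $P\cap W$ is one point. Otherwise we use the following rule:

> Place the forests of the two children of $W$ side by side. If there are now at least $p$ trees, join the first $p$ of them under a new caret.

The recursion terminates, since a deep cone contains at most one point of $P$, and the rule remains valid in the two initial cases. By induction, $\Phi(P,W)$ has at most $p-1$ trees, and their number is congruent to $|P\cap W|$ modulo $p-1$.

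Suppose that $P$ is nonempty and $|P|\equiv1\pmod{p-1}$. Then $\Phi(P):=\Phi(P,\mathfrak C_2)$ is a single tree. For $h\in V(2)$, let $\Psi(h,P)\in V(p)$ be the element which maps the leaf of $\Phi(P)$ labelled $y$ rigidly onto the leaf of $\Phi(hP)$ labelled $h(y)$, for every $y\in P$. Clearly
$$\Psi(h'h,P)=\Psi(h',hP)\,\Psi(h,P). \tag{3.1}$$

**Lemma 6.** *We have $N(\Psi(h,P))\le N(h)$ and $|\Psi(h,P)|_{V(p)}\le C|h|_{V(2)}$, with $C$ independent of $P$.*

*Proof.* Let $W$ be a leaf of the reduced source tree of $h$. Since $h$ is rigid on $W$, the forests $\Phi(P,W)$ and $\Phi(hP,hW)$ are the same, with the labels moved by $h$. So $\Psi(h,P)$ is rigid on the root of each tree of $\Phi(P,W)$. The tree $\Phi(P)$ is built from these forests by adding at most one caret for each caret of $h$. This proves the first inequality.

In particular, the elements $\Psi(s,P)$ with $s$ a generator of $V(2)$ lie in a finite set independent of $P$. The second inequality follows from (3.1). $\square$

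We return to $\alpha$ and $\beta$. Conjugate $\beta$ by the map $z\mapsto00\,\varepsilon_q(z)$, and extend by the identity outside $[00]$. This composes $\beta$ with a homomorphism $V(q)\to V(2)$, so it multiplies lengths by at most a constant. For the rest of this section we may therefore assume that $q=2$, that $Y\subset[00]$, and that $\beta(G)$ is supported in $[00]$. The set $\mathcal B$ and the words $k_I$ depend only on $\alpha$.

The preimages under $\pi$ of the leaves of a tree may be interleaved in a complicated way. The next lemma sorts them at linear cost. For sets $A,A'$ we write $A<A'$ if every point of $A$ precedes every point of $A'$.

**Lemma 7.** *There is a constant $C_0$ with the following property. Let $\tau$ be a finite tree with root $I\in\mathcal B$ and with $m$ carets, all active. Then there is $b\in V(2)$, supported in $[0]$, such that $|b|\le C_0m$ and*
$$b\,\pi^{-1}(L)<b\,\pi^{-1}(L')\qquad\text{for all leaves }L<L'\text{ of }\tau .$$

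*Proof.* Fix cones $Q_0<\dots<Q_{p-1}$ inside $[0]$, and elements $c_j\in V(2)$ mapping $[0]$ rigidly onto $Q_j$. For $I\in\mathcal B$ with children $I_0,\dots,I_{p-1}$, put $k_j=k_{I_j}$ if $I_j$ is active, and $k_j=1$ otherwise.

There is an element $a_I\in V(2)$, supported in $[0]$, which agrees with $c_j\beta(k_j)$ on $\pi^{-1}(I_j)$ for every $j$. To construct it, enlarge the sets $\pi^{-1}(I_j)$ to disjoint clopen subsets of $[00]$. Their images under the maps $c_j\beta(k_j)$ lie in the disjoint cones $c_j[00]$. The parts of $[0]$ left over in the source and in the target are nonempty clopen sets. They can be divided into the same number of cones, which we match rigidly. Set
$$C_0=\max_{I\in\mathcal B}|a_I|+2\sum_j|c_j| .$$

We argue by induction on $m$, taking $b=1$ if $m=0$. Let $m\ge1$, and let $\tau_j$ be the subtree of $\tau$ with root $I_j$. Say it has $m_j$ carets, so that $\sum m_j=m-1$.

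If $m_j=0$, put $b_j=1$. Otherwise $I_j$ is active, and $k_j\tau_j$ is a tree with root $I_j^*\in\mathcal B$. Its carets are active, since an element of $G$ which is rigid on an active cone maps it to an active cone. Let $b_j$ be the element given by the induction hypothesis for $k_j\tau_j$. Define
$$b=\Bigl(\prod_j c_jb_jc_j^{-1}\Bigr)a_I .$$
Then $b$ is supported in $[0]$, and $|b|\le C_0(m-1)+C_0$.

The factor $c_jb_jc_j^{-1}$ is supported in $Q_j$. So for a leaf $L$ of $\tau_j$ we have
$$b\,\pi^{-1}(L)=c_jb_j\,\pi^{-1}(k_jL)\subset Q_j .$$
These sets are in the required order, because $k_j$ is increasing on $I_j$, $c_j$ is increasing on $[0]$, and $Q_0<\dots<Q_{p-1}$. $\square$

**Theorem 8.** *If $G$ is finitely generated and $\beta$ covers $\alpha$, then*
$$|\alpha(g)|_{V(p)}\le C\,|\beta(g)|_{V(q)}\qquad\text{for all }g\in G.$$

*Proof.* We may assume that $\alpha(g)\ne1$, in which case the root $\mathfrak C_p$ belongs to $\mathcal B$. Let the reduced diagram of $\alpha(g)$ have trees $\tau$ and $\tau'$, each with $m$ carets. Let their leaves be $L_1<\dots<L_n$ and $L'_1<\dots<L'_n$, with $\alpha(g)L_i=L'_{\sigma(i)}$. The carets of $\tau$ and $\tau'$ are those of $\alpha(g)$ and $\alpha(g^{-1})$, so they are active.

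Let $b$ and $b'$ be given by Lemma 7 for $\tau$ and $\tau'$, and put
$$h=b'\beta(g)b^{-1}.$$
Choose points $y_i\in b\,\pi^{-1}(L_i)$, and let $P=\{y_1<\dots<y_n\}$. Note that $n=m(p-1)+1$. Since $h(y_i)\in b'\pi^{-1}(L'_{\sigma(i)})$, the point $h(y_i)$ is the $\sigma(i)$-th point of $hP$.

Thus $\Psi(h,P)$ has a diagram with $m$ carets in each tree and with the same permutation $\sigma$ as $\alpha(g)$. It follows that
$$\alpha(g)=f'\,\Psi(h,P)\,f,$$
where $f,f'\in F(p)$ have diagrams $(\tau,\Phi(P))$ and $(\Phi(hP),\tau')$. Proposition 1 and Lemmas 6 and 7 give
$$|\alpha(g)|\le C(m+|h|)\le C\bigl(m+|\beta(g)|\bigr).$$
Finally, $m\le C|\beta(g)|$ by Theorem 5 and (1.2). $\square$

## 4. Arbitrary embeddings, for any $p$, $q$

We now show that an injective homomorphism always covers the standard action. Rigidity results of this kind were obtained by Matte Bon for topological full groups [17], and by Hyde, Skipper and Zaremsky for embeddings in $V$ of groups acting on the line, such as $F$ [16]. We give a direct proof of the version needed here, in which the map is defined on a compact set and takes values in the Cantor set.

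For a group $G\subset V(p)$ and a cone $I$, let $G_I$ be the subgroup of elements supported in $I$. Call $G$ *rich* if, for every cone $I\neq\mathfrak C_p$, the group $G_I$ is finitely generated, and its commutator subgroup $G_I'$ is simple and contains an element of infinite order.

The groups $F(p)$, $T(p)$ and $V(p)$ are rich, since $G_I\cong F(p)$ in the first two cases and $G_I\cong V(p)$ in the third. A subgroup $G^0$ of finite index in a rich group $G$ is also rich. Indeed, $G^0_I$ has finite index in $G_I$, so it contains the infinite simple group $G_I'$, and its commutator subgroup is therefore $G_I'$.

The extra factor $H$ in the next statement will be used only in section 5.

**Proposition 9.** *Let $G\subset V(p)$ be rich, let $H$ be any group, and let $\beta:G\times H\to V(q)$ be injective. Then $\beta$ covers the projection $G\times H\to G\subset V(p)$.*

*Proof.* For each cone $I\ne\mathfrak C_p$, let $Z_I$ be the closure of the support of $\beta(G_I')$. It is compact and nonempty, and $Z_J\subset Z_I$ when $J\subset I$.

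We claim that $Z_I\cap Z_J=\emptyset$ when $I$ and $J$ are disjoint. Let $O$ be the support of $\beta(G_J')$. Since $G_I$ centralizes $G_J'$, it preserves $O$. Let $A$ be the kernel of the action of $G_I$ on $O$.

The infinite simple group $G_J'$ has no proper subgroup of finite index. So by Lemma 2, every element of $G_I$ has a positive power in $A$. Applying this to an element of infinite order in the simple group $G_I'$, we obtain $G_I'\subset A$. Hence $G_I/A$ is a finitely generated abelian torsion group. It is finite, and so $A$ is finitely generated.

Let $y\in Z_J$, and choose a cone $W$ containing $y$ on which all the elements of a finite generating set of $\beta(A)$ are rigid. They fix the nonempty open set $W\cap O$ pointwise, so by (1.1) they are the identity on $W$. Then $\beta(G_I')$ is the identity on $W$, and $y\notin Z_I$. This proves the claim.

Now put
$$Y=\bigcap_{n\ge1}\ \bigcup_{\operatorname{depth}I=n}Z_I .$$
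By the claim, a point $y\in Y$ lies in $Z_I$ for exactly one cone $I$ of each positive depth, and these cones are nested. Define $\pi(y)$ to be their common point. The set $Y$ is closed. Each $\pi^{-1}(I)=Y\cap Z_I$ is closed, and the cones of a given depth form a finite partition, so $\pi$ is continuous. It is onto, because a decreasing sequence of nonempty compact sets has a common point.

Finally, let $(g,h)\in G\times H$ and $y\in Y$. For every sufficiently deep cone $I$ containing $\pi(y)$, the set $gI$ is a cone, and conjugation by $(g,h)$ carries $G_I'$ onto $G_{gI}'$. Hence $\beta(g,h)y\in Z_{gI}$. The cones $gI$ shrink to $g\pi(y)$, so $\beta(g,h)y$ lies in $Y$ and its image under $\pi$ is $g\pi(y)$. $\square$

Combining Proposition 9 with Theorems 5 and 8, we find that no embedding of a rich group is more distorted than its defining one.

**Theorem 10.** *Let $G\subset V(p)$ be finitely generated and rich, and let $\rho:G\to V(q)$ be an injective homomorphism. Then for all $g\in G$,*
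$$N(g)\le C\,N(\rho(g))\qquad\text{and}\qquad |g|_{V(p)}\le C\,|\rho(g)|_{V(q)}.\qquad\square$$

The main result follows.

**Theorem 11.** *Let $p,q\ge2$, and let $G$ be $F(p)$, $T(p)$ or $V(p)$. Let $\Gamma$ be any finitely generated subgroup of $V(q)$, for instance $F(q)$, $T(q)$ or $V(q)$. Then every injective homomorphism $\rho:G\to\Gamma$ is a quasi-isometric embedding.*

*Proof.* By Proposition 1, $G$ is undistorted in $V(p)$. By Theorem 10, and since homomorphisms are Lipschitz,
$$|g|_G\le C|g|_{V(p)}\le C|\rho(g)|_{V(q)}\le C|\rho(g)|_\Gamma\le C|g|_G.\qquad\square$$

## 5. Direct products and retractions

The copies of $F^m\times\mathbb Z^n$ constructed in [7], [11] and [14] are instances of a general fact.

**Theorem 12.** *Let $G$ be abstractly commensurable with $G_1\times\dots\times G_k\times\mathbb Z^n$, where each $G_i$ is $F(p_i)$, $T(p_i)$ or $V(p_i)$. Then every injective homomorphism $\rho$ from $G$ into a finitely generated subgroup of $V(q)$ is a quasi-isometric embedding.*

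*Proof.* It suffices to take $V(q)$ as the target, and we may replace $G$ by a subgroup of finite index. So assume that $G=G_1^0\times\dots\times G_k^0\times A$, where $G_i^0$ has finite index in $G_i$ and $A\cong\mathbb Z^n$.

We first show that $\rho(A)$ is undistorted. Choose positive powers $u_1,\dots,u_n$ of the elements of a basis of $\rho(A)$, as in (1.3). The finite set $P=\bigcup P(u_i)$ is permuted by $\rho(A)$. Let $A_0$ be the subgroup of $\langle u_1,\dots,u_n\rangle$ fixing $P$ pointwise. It has finite index in $\rho(A)$.

If $a\in A_0$ and $\lambda_y(a)=0$ for all $y\in P$, then $a$ is the identity on every $R(u_i)$ by Lemma 2. It is also the identity outside these sets, so $a=1$. Thus $(\lambda_y)_{y\in P}$ embeds $A_0$ in $\mathbb Z^P$, which gives $|a|_{A_0}\le CN(a)$. By (1.2), $\rho(A)$ is undistorted in $V(q)$.

Now let $g=(g_1,\dots,g_k,a)\in G$. Each $G_i^0$ is rich and undistorted in $V(p_i)$. By Proposition 9 and Theorem 8, applied to the projection onto $G_i^0$, we have $|g_i|\le C|\rho(g)|$ for every $i$. Hence
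$$|a|_A\le C|\rho(a)|\le C\Bigl(|\rho(g)|+\sum_i|g_i|\Bigr)\le C|\rho(g)| ,$$
and therefore $|g|\le C|\rho(g)|$. $\square$

The construction of section 3 also strengthens the existence theorem of [9] in another direction: the groups $F(p)$ are quasi-retracts of one another, in the sense of Alonso [1]. We use the word metric $d(f,f')=|f'f^{-1}|$.

**Theorem 13.** *For all $p,q\ge2$ there are an injective homomorphism $j:F(p)\to F(q)$ and a Lipschitz map $r:F(q)\to F(p)$ such that $r\circ j$ is the identity.*

*Proof.* By composing through $F(2)$, it is enough to treat the cases $q=2$ and $p=2$. For $h\in F(q)$, write $\bar h=\varepsilon_qh\varepsilon_q^{-1}\in F(2)$.

If $q=2$, let $j$ be conjugation by $\varepsilon_p$, and put $\iota=\varepsilon_p$. If $p=2$, let $j$ be the embedding $j_1$ of [9, §4], which inserts $q-2$ middle edges in every caret, and let $\iota$ be the substitution $0\mapsto0$, $1\mapsto1^{q-1}$. In both cases $\iota:\mathfrak C_p\to\mathfrak C_2$ is an increasing substitution by a prefix code with $p$ words, and
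$$\overline{j(g)}\circ\iota=\iota\circ g\qquad(g\in F(p)).$$

For a finite $p$-tree $\tau$, let $P_\tau$ be the set of points $\iota(u000\cdots)$, where $[u]$ runs over the leaves of $\tau$. Then $\Phi(P_\tau)=\tau$. Indeed, suppose that $[u]$ is a caret of $\tau$ and that each of the $p$ cones $[\iota(ui)]$ carries a single tree. The rule defining $\Phi$ joins nothing until all $p$ trees stand side by side, and then joins them under one caret. The assertion follows by induction from the leaves.

Given $h\in F(q)$, choose $\tau$ so fine that $\bar h$ is rigid on $[\iota(u)]$ for every leaf $[u]$ of $\tau$, and put
$$r(h)=\Psi(\bar h,P_\tau).$$
This element lies in $F(p)$, because $\bar h$ is increasing. If a leaf $[u]$ of $\tau$ is subdivided, the forests at $[\iota(u)]$ and at $\bar h[\iota(u)]$ both change from a single leaf to a single caret. Each still consists of one tree, so the rest of the construction is unchanged. The diagram of $r(h)$ thus gains one pair of corresponding carets, and $r(h)$ does not depend on $\tau$.

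If $\tau$ is fine enough and $(\tau,\tau')$ is a diagram of $g\in F(p)$, then $\overline{j(g)}P_\tau=P_{\tau'}$. Hence $r(j(g))=g$.

Finally, let $s$ be a generator of $F(q)$, and take $\tau$ fine enough for both $h$ and $sh$. By (3.1),
$$r(sh)\,r(h)^{-1}=\Psi(\bar s,\bar hP_\tau).$$
By Lemma 6 this element of $F(p)$ has at most $N(\bar s)$ carets, so its length is bounded. Therefore $r$ is Lipschitz. $\square$

These arguments do not decide whether *every* embedding of $F(p)$ in $F(q)$ has a Lipschitz left inverse, nor whether $F(p)$ and $F(q)$ can be quasi-isometric for $p\ne q$.

## References

1. J. M. Alonso, *Finiteness conditions on groups and quasi-isometries*, J. Pure Appl. Algebra 95 (1994).
2. J.-C. Birget, *The groups of Richard Thompson and complexity*, Internat. J. Algebra Comput. 14 (2004).
3. C. Bleak and O. Salazar-Díaz, *Free products in R. Thompson's group $V$*, Trans. Amer. Math. Soc. 365 (2013); arXiv:0911.0979.
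4. M. G. Brin, *Higher dimensional Thompson groups*, Geom. Dedicata 108 (2004).
5. M. G. Brin and F. Guzmán, *Automorphisms of generalized Thompson groups*, J. Algebra 203 (1998).
6. K. S. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra 44 (1987).
7. J. Burillo, *Quasi-isometrically embedded subgroups of Thompson's group $F$*, J. Algebra 212 (1999).
8. J. Burillo and S. Cleary, *Metric properties of higher-dimensional Thompson's groups*, Pacific J. Math. 248 (2010).
9. J. Burillo, S. Cleary and M. I. Stein, *Metrics and embeddings of generalizations of Thompson's group $F$*, Trans. Amer. Math. Soc. 353 (2001); arXiv:math/9809185.
10. J. Burillo, S. Cleary, M. Stein and J. Taback, *Combinatorial and metric properties of Thompson's group $T$*, Trans. Amer. Math. Soc. 361 (2009).
11. S. Cleary and J. Taback, *Geometric quasi-isometric embeddings into Thompson's group $F$*, New York J. Math. 9 (2003).
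12. G. Golan, *Every copy of Thompson's group $F$ in $F$ is undistorted*, arXiv:2608.17193 (2026).
13. G. Golan Polak and M. Sapir, *On closed subgroups of the R. Thompson group $F$*, Israel J. Math. (2025).
14. V. Guba and M. Sapir, *On subgroups of R. Thompson's group $F$ and other diagram groups*, Sb. Math. 190 (1999).
15. G. Higman, *Finitely presented infinite simple groups*, Notes on Pure Mathematics 8, Australian National University, 1974.
16. J. Hyde, R. Skipper and M. C. B. Zaremsky, *Action graphs, semiconjugacy, and non-embedding in Thompson's group $V$*, arXiv:2605.20564 (2026).
17. N. Matte Bon, *Rigidity properties of full groups of pseudogroups over the Cantor set*, arXiv:1801.10133.
18. M. Sapir, *Some group theory problems*, Internat. J. Algebra Comput. 17 (2007).
19. X. Sheng, *Quasi-isometric embedding from the generalised Thompson's group $T_n$ to $T$*, arXiv:1803.00866.
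20. C. Wladis, *Thompson's group is distorted in the Thompson–Stein groups*, Pacific J. Math. 250 (2011).
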